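# Volume inequalities for asymmetric Wulff shapes by comparing second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two sharp volume inequalities of Schuster and Weberndorfer for asymmetric Wulff shapes, including the displacement term and all equality cases. We insert a weight $e^{-t|x|^2}$ into an integral and differentiate in $t$. Isotropy turns the derivative into an average of one-dimensional second moments, which are compared directly. The proof uses no mass transport, determinant inequality, heat flow or Brascamp–Lieb inequality.

## 1. Introduction

Let $n\ge2$, let $f$ be a positive continuous function on $S^{n-1}$, and let $\nu$ be a finite Borel measure on $S^{n-1}$ that is *isotropic* and *$f$-centered*:
$$\int u\otimes u\,d\nu(u)=I_n,\qquad \int f(u)\,u\,d\nu(u)=0 .$$
The associated *Wulff shape* is
$$W=\{x\in\mathbb R^n:\ x\cdot u\le f(u)\ \text{ for all }u\in\operatorname{supp}\nu\}.$$
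Write $W^*$ for its polar, $c$ for its centroid, and $V$ for volume. The *displacement* of $W$ is
$$d=c\cdot\int\frac{u}{f(u)}\,d\nu(u).$$

**Theorem** (Schuster–Weberndorfer [14, Theorems 1, 2 and 5.1]). *We have*
$$V(W)\le\frac{(n+1-d)^{n+1}}{n!\,(n+1)^{(n+1)/2}}\,\|f\|_{L^2(\nu)}^{n},\tag{1}$$
$$V(W^*)\ge\frac{(n+1)^{(n+1)/2}}{n!}\,\|f\|_{L^2(\nu)}^{-n}.\tag{2}$$
*In each case, equality holds if and only if $\operatorname{conv}\operatorname{supp}\nu$ is a regular simplex inscribed in $S^{n-1}$ and $f$ is constant on $\operatorname{supp}\nu$.*

### Previous proofs

For $f\equiv1$, inequality (1) is Ball's volume ratio inequality [1], which he deduced from the Brascamp–Lieb inequality. For $f\equiv1$ and discrete $\nu$, its equality case and the dual inequality (2) are due to Barthe (see [2] and the account in [10]). Lutwak, Yang and Zhang treated arbitrary $\nu$ with $f\equiv1$ in [10], and the case of (2) arising from the $L_2$ John position in [11].

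The proof of the full theorem in [14] follows these works. For each inequality, it averages one-dimensional transport maps into an injective map in dimension $n+1$. It then bounds the Jacobian by the Ball–Barthe determinant inequality. The extremals are found by differentiating the equality condition of that inequality, which is imported from [9].

As noted in [14], one can instead invoke Barthe's continuous Brascamp–Lieb inequality and its reverse [3]. Inequalities of that type also have semigroup proofs [5, 6]. A recent treatment of the continuous pair with its equality cases [8] again rests on transport and the Ball–Barthe inequality. I know of no earlier proof of the theorem that avoids both the Brascamp–Lieb inequalities and the Ball–Barthe argument.

### What is new

The contribution is a proof that needs neither.

- Inequality (2) follows from the fact that two nondecreasing functions of a real random variable are nonnegatively correlated.
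- Inequality (1) follows from a comparison of two densities on a half-line that cross twice.
- Both comparisons are strict as soon as two vectors in the lifted support of $\nu$ form an obtuse angle. This gives the equality cases for arbitrary $\nu$, with no approximation and no imported equality theorem.

Beyond basic analysis and Jensen's inequality, we quote one textbook fact. It is used once, and only for (1).

**Prékopa's theorem** [12]. *If $H:\mathbb R\times\mathbb R^k\to[0,\infty)$ is log-concave, then so is $s\mapsto\int H(s,x)\,dx$.*

Several ideas are borrowed. The lifting to a cone and the use of Jensen's inequality in Section 2 come from [1, 10, 11, 14]. Deforming towards a Gaussian is the pattern of the semigroup proofs, although here we only multiply by one. A monotone ratio of Gaussian measures appears in [4], where it gives a lower bound for sections of the cube (the upper bound there uses Brascamp–Lieb). The autocorrelation in Section 3 is the device of Rogers and Shephard [13]. The lemma in Section 4 is a case of the classical crossing argument [7].

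## 2. Reduction to two cones

Multiplying $f$ by a constant dilates $W$ and leaves $d$ unchanged, so assume $\|f\|_{L^2(\nu)}=1$. Put $N=n+1$ and $\theta=(0,\dots,0,1)\in\mathbb R^N$. Let $\mu$ be the image of the measure $(1+f^2)\,\nu$ under
$$u\longmapsto w=\frac{(-u,f(u))}{\sqrt{1+f(u)^2}} .$$
Its support $S$ is the image of $\operatorname{supp}\nu$, a compact set of unit vectors. The hypotheses and the normalization say that
$$\int (w\cdot z)(w\cdot z')\,d\mu(w)=z\cdot z'\qquad(z,z'\in\mathbb R^N).\tag{3}$$
In particular, $\mu(S)=N$. Put $a=a(w)=w\cdot\theta>0$, and consider the convex cones
$$C=\{(rx,r):x\in W,\ r\ge0\},\qquad D=\{(-ry,r):y\in W^*,\ r\ge0\}.$$
By the definition of $W$, every $w\in S$ satisfies
$$w\cdot z\ge0\ \text{ for all }z\in C,\qquad\text{and}\qquad w\in D.\tag{4}$$
For $z\in C$, (3) and (4) give
$$(\min a)\,|z|^2\le|z|\int(w\cdot z)\,a\,d\mu=|z|\,(z\cdot\theta).$$
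So $W$ is bounded, and $W$ and $W^*$ are convex bodies with $0$ in their interiors.

Integration over horizontal slices gives
$$J_C:=\int_Ce^{-\theta\cdot z}dz=n!\,V(W),\qquad J_D:=\int_De^{-\theta\cdot z}dz=n!\,V(W^*),$$
$$m:=\frac1{J_C}\int_Cz\,e^{-\theta\cdot z}dz=N\,(c,1).$$
Since $m$ is interior to $C$, the function $b=b(w)=w\cdot m$ is positive on $S$.

Call $w\in S$ *obtuse* if $w\cdot w'<0$ for some $w'\in S$. The obtuse vectors form a relatively open subset of $S=\operatorname{supp}\mu$. Thus if there is one, they have positive $\mu$-measure.

**Proposition.** *We have*
$$\log J_C\le\int\log b\,d\mu,\tag{A}$$
$$\log J_D\ge-\int\log a\,d\mu.\tag{B}$$
*Both inequalities are strict if $S$ contains an obtuse vector.*

**Proof of the Theorem from the Proposition.** By (3), $\int a^2\,d\mu=1$. Since $\nu$ is $f$-centered,
$$\frac1N\int\frac ba\,d\mu=\int\Big(1-\frac{c\cdot u}{f(u)}\Big)\big(1+f(u)^2\big)\,d\nu(u)=N-d .$$
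Jensen's inequality for the probability measure $\mu/N$ therefore gives
$$\int\log a\,d\mu\le-\frac N2\log N,\qquad\int\log\frac ba\,d\mu\le N\log(N-d).\tag{5}$$
With (A) and (B), this yields $J_C\le(N-d)^NN^{-N/2}$ and $J_D\ge N^{N/2}$. These are (1) and (2).

Suppose equality holds in (1) or (2). Then the first inequality in (5) is an equality, so $a\equiv N^{-1/2}$ on $S$. Equivalently, $f^2\equiv1/n$ on $\operatorname{supp}\nu$. Moreover, no vector is obtuse, so $0\le w\cdot w'\le1$ for all $w,w'\in S$. As $a$ is constant, (3) applied to the pairs $(w',\theta)$ and $(w',w')$ gives
$$\int w\cdot w'\,d\mu(w)=1=\int(w\cdot w')^2\,d\mu(w).$$
By continuity, $w\cdot w'\in\{0,1\}$ for all $w,w'\in S$. Since $S$ spans $\mathbb R^N$ by (3), it is an orthonormal basis. Hence $\operatorname{supp}\nu$ consists of $n+1$ unit vectors with pairwise inner products $-1/n$. These are the vertices of a regular simplex.

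Conversely, suppose that $\operatorname{conv}\operatorname{supp}\nu$ is an inscribed regular simplex and $f$ is constant on $\operatorname{supp}\nu$. Then $\operatorname{supp}\nu$ is the vertex set, $f^2=1/n$ there, and $d=0$. So $S$ is an orthonormal basis, and both $C$ and $D$ are the orthant it generates. Thus $J_C=J_D=\prod_{w\in S}a(w)^{-1}=N^{N/2}$, which is equality in (1) and (2). ∎

It remains to prove the Proposition. Below, $a$ and $b$ range over compact subsets of $(0,\infty)$. Together with the Gaussian factors, this justifies the limits and differentiations under integral signs.

## 3. Proof of (B)

Let $p(z)=J_D^{-1}e^{-\theta\cdot z}\mathbf 1_D(z)$, and let
$$q(x)=\int p(z)\,p(z+x)\,dz .$$
Then $q$ is an even probability density. It is bounded and continuous because $p\in L^2$. Since $D$ is a cone,
$$q(0)=J_D^{-2}\int_De^{-2\theta\cdot z}dz=\frac1{2^NJ_D}.$$
For $w\in S$ we have
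$$e^{as}q(x+sw)=J_D^{-2}\int_De^{-\theta\cdot(2z+x)}\,\mathbf 1_D(z+x+sw)\,dz.\tag{6}$$
This is nondecreasing in $s$, because $w\in D$.

**Comparing second moments.** Fix $t>0$. Let $X$ be a random vector with density proportional to $q(x)e^{-t|x|^2}$. Let $\eta_w$ have density proportional to $e^{-as-ts^2}$ on $[0,\infty)$. Since $q$ is even, $|w\cdot X|$ has density proportional to $g(s)e^{-as-ts^2}$ on $[0,\infty)$, where
$$g(s)=\int_{w^\perp}e^{as}q(x+sw)\,e^{-t|x|^2}dx .$$
The function $g$ is continuous, and it is nondecreasing by (6). If $\eta_w'$ is an independent copy of $\eta_w$, then $(\eta_w^2-\eta_w'^2)(g(\eta_w)-g(\eta_w'))\ge0$. Taking expectations gives
$$\mathbb E(w\cdot X)^2=\frac{\mathbb E[\eta_w^2\,g(\eta_w)]}{\mathbb E\,g(\eta_w)}\ \ge\ \mathbb E\,\eta_w^2,\tag{7}$$
with strict inequality unless $g$ is constant on $[0,\infty)$.

Suppose $w$ is obtuse. Since $S\subset D$, there is $z_0\in D$ with $w\cdot z_0=-1$. Take $x=-z_0-w$, which lies in $w^\perp$. The points $z=z_0+v$ with $v\in D$ and $\theta\cdot v<a$ form a subset of $D$ of positive volume. At these points the indicator in (6) is $\mathbf 1_D(v+(s-1)w)$. It equals $0$ at $s=0$, since $\theta\cdot(v-w)<0$, and it equals $1$ at $s=1$. So (6) is strictly larger at $s=1$ than at $s=0$, for this $x$ and, by continuity, for nearby $x$. Hence $g(1)>g(0)$, and (7) is strict.

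**Varying $t$.** For $t\ge0$, set
$$\Phi(t)=\log\int q(x)e^{-t|x|^2}dx-\int\log\Big(\int_0^\infty a\,e^{-as-ts^2}ds\Big)d\mu(w).$$
Then $\Phi$ is continuous and $\Phi(0)=0$. For $t>0$, (3) and (7) give
$$\Phi'(t)=-\mathbb E|X|^2+\int\mathbb E\,\eta_w^2\,d\mu=\int\big(\mathbb E\,\eta_w^2-\mathbb E(w\cdot X)^2\big)\,d\mu\le0 .$$
Now replace $x$ by $x/\sqrt t$ and $s$ by $s/\sqrt t$ in the definition of $\Phi$. The resulting powers of $t$ cancel because $\mu(S)=N$, so
$$0\ge\lim_{t\to\infty}\Phi(t)=\log\big(q(0)\,\pi^{N/2}\big)-\int\log\frac{a\sqrt\pi}2\,d\mu=-\log J_D-\int\log a\,d\mu .$$
This is (B). If there is an obtuse vector, then $\Phi'<0$, and (B) is strict. ∎

## 4. Proof of (A)

Here the one-dimensional comparison is the following.

**Lemma.** *Let $\rho$ and $\rho_0>0$ be probability densities on $[-b,\infty)$, both with mean zero and finite variance. If $\rho/\rho_0$ is log-concave, then $\int s^2\rho\le\int s^2\rho_0$. The inequality is strict unless $\rho=\rho_0$ almost everywhere.*

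*Proof.* Suppose the densities differ on a set of positive measure. By log-concavity, $\{\rho>\rho_0\}$ is an interval, with endpoints $s_1<s_2$. If $s_2=\infty$, then $\int(s-s_1)(\rho-\rho_0)>0$, which is impossible because the masses and means agree. So $s_2$ is finite, and
$$\int s^2(\rho-\rho_0)=\int(s-s_1)(s-s_2)(\rho-\rho_0)<0.\qquad∎$$

**Centering the weight.** To use the Lemma we must keep the means at zero. For a closed convex set $L\subset\mathbb R^k$ with $0$ in its interior, and for $t>0$, put
$$F_L(t)=\min_{y\in\mathbb R^k}\ \log\int_Le^{y\cdot x-t|x|^2}dx .$$
The function being minimized is smooth in $(y,t)$. It tends to $\infty$ as $|y|\to\infty$, since $L$ contains a ball about $0$. Its gradient and Hessian in $y$ are the mean and the positive definite covariance matrix of the normalized integrand. So the minimizer $y(t)$ is unique, and it is smooth by the implicit function theorem.

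Let $X_L$ have density proportional to $e^{y(t)\cdot x-t|x|^2}$ on $L$. Since the gradient in $y$ vanishes at $y(t)$,
$$\mathbb EX_L=0,\qquad F_L'(t)=-\mathbb E|X_L|^2.\tag{8}$$
We apply this to $K=C-m$ and to the half-lines $I_w=[-b(w),\infty)$. By scaling, $F_{I_w}(t)=\log b+F_{[-1,\infty)}(b^2t)$, which is smooth in $(b,t)$.

**Comparing second moments.** Fix $t>0$ and $w\in S$. By (4), $w\cdot X_K$ takes values in $I_w$. Let $\rho$ be its density, and let $\rho_0$ be the density of $X_{I_w}$. Both have mean zero by (8). For some $\lambda>0$, $\kappa\in\mathbb R$ and $y\in\mathbb R^N$,
$$\frac{\rho(s)}{\rho_0(s)}=\lambda e^{\kappa s}\int_{w^\perp}\mathbf 1_K(x+sw)\,e^{y\cdot x-t|x|^2}dx\qquad(s\in I_w).\tag{9}$$
This is log-concave by Prékopa's theorem. The Lemma gives
$$\mathbb E(w\cdot X_K)^2\le\mathbb E\,X_{I_w}^2.\tag{10}$$

Suppose $w$ is obtuse, say $w\cdot w'<0$ with $w'\in S$. By (4), $x+sw\in K$ implies
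$$|x|\ge w'\cdot x\ge s\,|w\cdot w'|-b(w').$$
So the integral in (9) is $O(e^{-\delta s^2})$ as $s\to\infty$, for some $\delta>0$. Hence $\rho/\rho_0\to0$, and (10) is strict.

**Varying $t$.** For $t>0$, set
$$\Psi(t)=F_K(t)-\int F_{I_w}(t)\,d\mu(w).$$
By (8), (3) and (10),
$$\Psi'(t)=\int\big(\mathbb E\,X_{I_w}^2-\mathbb E(w\cdot X_K)^2\big)\,d\mu\ge0 .$$

To bound $\Psi$ for large $t$, take $y=0$ in $F_K$. In $F_{I_w}$, restrict the integral to $[-\beta,\beta]$, where $\beta=\min b>0$, and use $e^{ys}+e^{-ys}\ge2$. This gives
$$\Psi(t)\le N\log\int_{\mathbb R}e^{-ts^2}ds-N\log\int_{-\beta}^{\beta}e^{-ts^2}ds\ \longrightarrow\ 0\qquad(t\to\infty).$$

To bound $\Psi$ for small $t$, take $y=-1/b$ in $F_{I_w}$:
$$F_{I_w}(t)\le\log\int_{-b}^\infty e^{-s/b}ds=1+\log b .$$
Let $Z$ have density $J_C^{-1}e^{-\theta\cdot z}$ on $C$. Then $\mathbb EZ=m$, $\theta\cdot m=N$, and $\sigma^2:=\mathbb E|Z-m|^2<\infty$. For every $y$, Jensen's inequality gives
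$$\int_Ke^{y\cdot x-t|x|^2}dx=J_C\,\mathbb E\,e^{\theta\cdot Z+y\cdot(Z-m)-t|Z-m|^2}\ge J_C\,e^{N-t\sigma^2}.$$
Since $\mu(S)=N$, it follows that $\Psi(t)\ge\log J_C-\int\log b\,d\mu-t\sigma^2$. Altogether,
$$\log J_C-\int\log b\,d\mu\ \le\ \lim_{t\to0}\Psi(t)\ \le\ \lim_{t\to\infty}\Psi(t)\ \le\ 0 .$$
This is (A). If there is an obtuse vector, then $\Psi'>0$, and the middle inequality is strict. This proves the Proposition, and with it the Theorem. ∎
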